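\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof:}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Two-Way Radar Charts as Generating Functions\\ for Metric and Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schr\"oter has shown that a family of pre-radar charts generates the metric and the velocity field of a space-time. Such charts imitate radar charts only to first order, and their global existence is known under sufficient conditions only. This paper removes both restrictions. An observer who records radar time, radar distance and the bisector of the directions of signal and echo obtains a chart which is smooth across the worldline, in every smooth space-time and for every motion. A generating function of class $C^k$ exists exactly if the manifold is parallelizable, the equation $v(t)=1$ has a $C^k$-solution, and the flow of the velocity $v$ is of class $C^k$. For smooth fields it can always be composed of these measurable charts. The usual radar charts, which use only one of the two directions, cannot serve this purpose. Their differentiability at the worldline is determined here. For the particles of a dust they are of class $C^4$ only in the Friedmann universes.
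\end{abstract}

\section{Introduction}

{\bf 1.1:} In \cite{I} Schr\"oter bases general relativity on a family of charts, one for each particle of a continuum. He calls them pre-radar charts and combines them into a function $\Psi(p,q)$ of two events. His main result is that $\Psi$ generates the metric $g$, the velocity $v$ and the worldlines, so that the axioms on $g$, $v$ and light signals can be replaced by two formulae.

Two questions remain. The first is which triples $(M,g,v)$ possess a generating function. This is the global part of Problem (8.1) in \cite{II}. That paper solves the local problem and gives sufficient conditions for the global one, for instance a comoving chart covering $M$. Its construction requires a tetrad with one derivative more than $\Psi$ returns. The second question is whether the charts can be true radar charts, so that $\Psi$ is a measurable quantity. A pre-radar chart is tied to radar measurements only through its first derivative on the worldline.

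\medskip\noindent
{\bf 1.2:} Let an observer emit a signal at proper time $t_-$ in the direction $n_-\in S^2$. Let it be reflected at the event $p$, and let the echo be seen at $t_+$ in the direction $n_+$. Put
\begin{equation}\label{radar}
T=\frac{t_++t_-}{2},\qquad r=\frac{t_+-t_-}{2},\qquad n=\frac{n_++n_-}{|n_++n_-|}.
\end{equation}
The radar chart of \cite{I} is $(rn_-,T)$. Coleman and Kort\'e (see \cite{I}, Section 1.3) and Perlick \cite{Perlick} use the incoming direction instead. I call the charts $(rn_\pm,T)$ \emph{one-way} charts, and I call $(rn,T)$ the \emph{two-way} chart.

\medskip\noindent
{\bf 1.3:} The results are as follows.
\begin{itemize}
\item[(i)] In a smooth space-time the two-way chart of every observer is smooth, also on the worldline (Proposition (3.2)).
\item[(ii)] Three independent conditions are necessary and sufficient for the existence of a global generating function of class $C^k$. No derivative is lost. For smooth fields the same conditions yield a generating function consisting of two-way charts (Proposition (4.3)). This includes every velocity field on every orientable globally hyperbolic space-time.
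\item[(iii)] One-way charts are in general not of class $C^3$, as the axioms of \cite{I} demand (Proposition (5.3)). The statement in \cite{I} that radar coordinates are always pre-radar coordinates therefore holds only to first order. For a dust, one-way charts of class $C^4$ characterize the Friedmann--Lema\^\i tre--Robertson--Walker (FLRW) space-times, and the order four cannot be lowered (Proposition (5.5)).
\item[(iv)] In the smooth axiomatics, pre-radar charts can be replaced by measured charts without losing any space-time (Proposition (6.2)).
\end{itemize}

\noindent
{\bf 1.4:} The smoothness of $T$ and $r^2$ is not new. Ehlers, Pirani and Schild \cite{EPS} take the smoothness of $t_+t_-$ as an axiom. Perlick \cite{Perlick} notes that the hypersurfaces $T=\mathrm{const}$ are smooth, and he also characterizes observer fields by exact radar properties of neighboring worldlines. The new point in (i) is the angular part of the chart. The first-order term of $n_+-n_-$ is the bouncing photon of Synge \cite{Synge} and Pirani \cite{Pirani}, which detects rotation. The equality of the two directions for uniform acceleration in flat space-time is observed in \cite{Lin}. My expansions use the standard calculus of the world function \cite{Synge,PPV}. The other main tools are Whitney's theorem on even functions \cite{Whitney} and, for one corollary, a theorem of Duistermaat and H\"ormander \cite{DH}. I do not know of earlier work on the two-way chart or on the characterization in (iii).

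\section{Description of the Charts to be Considered}

{\bf 2.1:} Throughout, $M$ is a connected, paracompact, smooth Hausdorff 4-manifold with a Lorentz metric $g$ and a vector field $v$ such that $g(v,v)=-1$. Greek indices run from 1 to 4, Latin ones from 1 to 3, and $(\eta_{\alpha\beta})=\mathrm{diag}(1,1,1,-1)$. The local flow of $v$ is $\varphi_\lambda$. A worldline is the range of a maximal integral curve. An \emph{adapted tetrad} is an orthonormal frame field $(e_1,e_2,e_3,e_4)$ with $e_4=v$. A \emph{synchronization} is a function $t:M\to\R$ with $v(t)=1$. It fixes the zero of the proper time on each worldline, and its level sets need not be spacelike.

The following definition restates the Conditions P1 to P5 of \cite{II}, which summarize the properties of $\Psi$ in \cite{I}.

\st{Definition (2.1)} Let $3\le k\le\infty$. A \emph{generating function of class $C^k$} is a $C^k$-map $\Psi$ from an open neighborhood of the diagonal of $M\times M$ to $\R^4$ with these properties.
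\begin{itemize}
\item[\bf G1:] $\psi_q:=\Psi(\cdot,q)$ is a $C^k$-chart which depends only on the worldline through $q$.
\item[\bf G2:] $\tau\mapsto\psi_q^{-1}(0,0,0,\tau)$ is a maximal integral curve of $v$ through $q$.
\item[\bf G3:] $g=\eta_{\alpha\beta}\,\Theta^\alpha\otimes\Theta^\beta$, where $\Theta^\alpha(q):=d\psi_q^\alpha|_q$.
\end{itemize}

\st{Remark (2.2)} By G2 and G3 the frame dual to $(\Theta^\alpha)$ is an adapted tetrad of class $C^{k-1}$. By G1 and G2 the function $t(q):=\Psi^4(q,q)$ is a synchronization of class $C^k$. I call them the tetrad and the synchronization \emph{of} $\Psi$.

\medskip\noindent
{\bf 2.2:} Now let $g$, $v$ and an adapted tetrad be smooth. For $p$ near $q$ put $\xi(q,p):=\exp_q^{-1}p$. Its tetrad components at $q$ are written $(\vec\xi,\xi^4)$. Radar is understood locally, so only signals which stay in a small convex neighborhood are used. For $p$ near an integral curve $\gamma$, but not on it, there are two nearby parameters $t_-<t_+$ at which $\xi(\gamma(t_\pm),p)$ is null. The directions $n_\pm$ are the values of $\vec\xi/|\vec\xi|$ there.

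\st{Definition (2.3)} With the quantities of Equation (\ref{radar}) put
\[
\psi:=(rn,T),\qquad \psi^\pm:=(rn_\pm,T),\qquad Y:=\tfrac12(n_+-n_-).
\]
At $\gamma(\tau)$ put $\psi=\psi^\pm=(0,0,0,\tau)$ and $Y=0$. The vector $Y$ is called the \emph{deflection} of the echo.

\medskip
A short piece of any single observer, together with its frame, can be extended to fields $v$ and $e_\alpha$. The charts do not depend on the extension. Hence all local statements below apply to arbitrary smooth observers.

\section{Smoothness of the Two-Way Chart}

None of the functions $t_\pm$, $r$, $n_\pm$ is differentiable on the worldline. The proof below shows that their singular parts all come from one square root, whose two signs belong to signal and echo.

\st{Lemma (3.1)} Let $\phi(\mu,y,q)$ be smooth near $\mu=0$, $y=0$, where $\mu\in\R$, $y\in\R^3$, $q\in M$. Then there are smooth functions $\phi_0,\phi_1$ of $(y,q)$ near $y=0$ such that
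\[
\phi(\pm|y|,y,q)=\phi_0\pm|y|\,\phi_1,\qquad
\phi_0=\phi(0,y,q)+O(|y|^2),\qquad \phi_1(0,q)=\partial_\mu\phi(0,0,q).
\]

\pf A smooth function which is even in $\mu$ is a smooth function of $\mu^2$ and of the remaining variables \cite{Whitney}. Apply this to the even part of $\phi$, and to its odd part divided by $\mu$. Then put $\mu^2=|y|^2$. \eop

\st{Proposition (3.2)} Let $g$, $v$ and the adapted tetrad be smooth.

1. The functions $\psi$ and $Y$ are smooth near each point of the worldline, and $d\psi^\alpha(e_\beta)=\delta^\alpha_\beta$ on the worldline. In particular $\psi$ is a chart there.

2. For $q\in M$ and small $x\in\R^3$ let $\Xi(q,x)$ be the event to which the observer through $q$ assigns the position $rn=x$ and, as radar time, its clock reading at $q$. Then $\Xi$ is smooth on a neighborhood of $M\times\{0\}$, and
\begin{equation}\label{jet}
\Xi(q,0)=q,\qquad \frac{\partial\Xi}{\partial x^i}(q,0)=e_i(q).
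\end{equation}

\pf 1. Put $p=\exp_q(y^ie_i)$. Regard the components of $\xi(\varphi_\lambda q,p)$ and the function $f:=|\vec\xi|^2-(\xi^4)^2$ as smooth functions of $(\lambda,y,q)$. The first variation formula gives
\begin{equation}\label{firstvar}
\partial_\lambda f=-2g(\xi,v)=2\xi^4 .
\end{equation}
For $\lambda=0$ we have $\vec\xi=y$ and $\xi^4=0$. For $y=0$ we have $\vec\xi=O(\lambda^2)$ and $\xi^4=-\lambda+O(\lambda^2)$. By Taylor's formula $f=|y|^2-\lambda^2\zeta$ with a smooth function $\zeta$ such that $\zeta(0,0,q)=1$.

Introduce $\mu:=\lambda\sqrt\zeta$ in place of $\lambda$. Then $\lambda=L(\mu,y,q)$ with $L$ smooth, $L(0,y,q)=0$ and $\partial_\mu L(0,0,q)=1$. In the new variable
\[
f=|y|^2-\mu^2,\qquad \xi^4=-\mu/\partial_\mu L ,
\]
where the second relation follows from Equation (\ref{firstvar}). Thus emission and reception occur at $\mu=-|y|$ and $\mu=|y|$, and at these values $|\vec\xi|=|y|/\partial_\mu L$. Hence the smooth function $Z:=(\partial_\mu L)\,\vec\xi$ of $(\mu,y,q)$ satisfies
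\[
Z(\pm|y|,y,q)=|y|\,n_\pm .
\]

Now apply Lemma (3.1) to $L$ and $Z$. The parameters $\lambda_\pm$ of reception and emission, and the two directions, take the form
\[
\lambda_\pm=\delta\pm|y|\,\ell,\qquad |y|\,n_\pm=X\pm|y|\,Y .
\]
Here $\delta,\ell,X,Y$ are smooth in $(y,q)$, and $Y$ is evidently the deflection. The lemma also gives
\[
\delta=O(|y|^2),\qquad \ell(0,q)=1,\qquad X=y+O(|y|^2),\qquad Y(0,q)=0 ,
\]
the last because $Z(\mu,0,q)=O(\mu^2)$. Both $n_+$ and $n_-$ are unit vectors, so $|X|^2=|y|^2(1-|Y|^2)$. Since $r=|y|\ell$ and $n=X/|X|$, the factor $|y|$ cancels:
\begin{equation}\label{smoothx}
x:=rn=\frac{\ell\,X}{\sqrt{1-|Y|^2}}=y+O(|y|^2).
\end{equation}
This function is smooth. For $q=\gamma(s)$ the pair $(y,s)$ is a system of Fermi coordinates, and in it $\psi=(x,s+\delta)$. This proves the first assertion.

2. The smooth map $(q,y)\mapsto(\varphi_\delta q,x)$ fixes $M\times\{0\}$ pointwise, and its differential there is the identity. It therefore restricts to a diffeomorphism between two neighborhoods of $M\times\{0\}$. The map $\Xi$ is its inverse followed by $(q,y)\mapsto\exp_q(y^ie_i)$. Equation (\ref{jet}) follows. \eop

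\st{Remark (3.3)} In the chart $\psi=(x,x^4)$ the future and past light cones of $\gamma(\tau)$ are exactly the Minkowskian cones $x^4-\tau=\pm|x|$. The individual rays need not be straight.

\section{Global Existence of Generating Functions}

\subsection{Two lemmas}

The set of worldlines need not be a Hausdorff space, and $v$ need not be complete. The first lemma shows that a synchronization overcomes both difficulties.

\st{Lemma (4.1)} Let $e_\alpha$ be an adapted tetrad. Let the flow $(\lambda,q)\mapsto\varphi_\lambda q$ and a synchronization $t$ be of class $C^k$. Let $\Xi$ be any $C^k$-map from a neighborhood of $M\times\{0\}$ to $M$ which satisfies Equation (\ref{jet}). Then there is a generating function of class $C^k$, with tetrad $e_\alpha$ and synchronization $t$, whose charts are inverse to restrictions of the maps $(x,\tau)\mapsto\Xi(\gamma(\tau),x)$. Here $\gamma$ runs through the worldlines, parametrized by $t$.

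\pf 1. The map $\Xi_q(x,\lambda):=\Xi(\varphi_\lambda q,x)$ has an invertible differential at the origin. By the inverse function theorem with parameters and a partition of unity there is a continuous function $\varepsilon>0$ on $M$ with this property: $\Xi_q$ is defined for $|x|<\varepsilon(q)$, $|\lambda|<\varepsilon(q)$ and is a diffeomorphism of this set onto its image. Put
\[
U:=\bigl\{(q,x):\ |x|<\varepsilon(q),\ \ |t(\Xi(q,x))-t(q)|<\tfrac12\varepsilon(q)\bigr\}.
\]
This is an open neighborhood of $M\times\{0\}$.

2. Let $(q_1,x_1)$ and $(q_2,x_2)$ in $U$ have the same image under $\Xi$, and let $q_2=\varphi_\lambda q_1$. We may assume $\varepsilon(q_2)\le\varepsilon(q_1)$. Then
\[
|\lambda|=|t(q_2)-t(q_1)|<\tfrac12\varepsilon(q_1)+\tfrac12\varepsilon(q_2)\le\varepsilon(q_1).
\]
Hence $\Xi_{q_1}(x_1,0)=\Xi_{q_1}(x_2,\lambda)$ implies $\lambda=0$ and $x_1=x_2$.

3. Define $G(q,x,\lambda):=(\Xi(q,x),\varphi_\lambda q)$ on the open set where $(q,x)\in U$ and $\varphi_\lambda q$ exists. By step 2, and because $t$ increases strictly along worldlines, $G$ is injective. With $q'=\varphi_\lambda q$ in place of $q$ it reads
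\[
(q',x,\lambda)\mapsto(\Xi(\varphi_{-\lambda}q',x),\,q').
\]
Its differential is invertible because $\Xi_q$ is regular at $(x,0)$. So $G$ is a $C^k$-diffeomorphism onto an open set, and this set contains the diagonal.

4. Define $\Psi(G(q,x,\lambda)):=(x,t(q))$. This map is of class $C^k$. For $q'$ on the worldline $\gamma$, the function $\psi_{q'}$ is inverse to $(x,\tau)\mapsto\Xi(\gamma(\tau),x)$ on the open set where $(\gamma(\tau),x)\in U$. This gives G1 and G2. By Equation (\ref{jet}) the $\Theta^\alpha$ are dual to the $e_\alpha$, which gives G3. \eop

The second lemma avoids a loss of derivatives. It uses a mollifier device familiar from extension theorems.

\st{Lemma (4.2)} Let $3\le k<\infty$. For vector fields $e_i$ of class $C^{k-1}$ there is a $C^k$-map $\Xi$ which satisfies Equation (\ref{jet}).

\pf Let $\chi\in C_c^\infty(\R^4)$ have integral 1. For $f\in C_c^{k-1}(\R^4)$ put
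\[
I_f(z,s):=s\int f(z+su)\,\chi(u)\,du .
\]
Then $I_f(z,0)=0$ and $\partial_sI_f(z,0)=f(z)$. Integration by parts gives
\[
\partial_{z^\alpha}I_f=-\int f(z+su)\,\partial_\alpha\chi\,du,\qquad
\partial_sI_f=\int f(z+su)\,\bigl(\chi-\mathrm{div}(u\chi)\bigr)\,du .
\]
These derivatives are of class $C^{k-1}$, so $I_f$ is of class $C^k$.

Embed $M$ smoothly in some $\R^N$, and let $\pi$ be a smooth retraction of a neighborhood onto $M$. Decompose the $N$ components of $e_i$ by a partition of unity subordinate to charts. Apply the above construction to each piece, and multiply by a cutoff in $z$ which equals 1 on its support. Summation gives $C^k$-maps $I_i:M\times\R\to\R^N$ with $I_i(q,0)=0$ and $\partial_sI_i(q,0)=e_i(q)$. Now put $\Xi(q,x):=\pi\bigl(q+\sum_iI_i(q,x^i)\bigr)$. \eop

\subsection{The criterion}

\st{Proposition (4.3)} Let $3\le k\le\infty$, and let $g$ and $v$ be of class $C^{k-1}$. A generating function of class $C^k$ exists exactly if the following conditions hold.
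\begin{itemize}
\item[\bf E1:] $M$ is parallelizable.
\item[\bf E2:] There is a synchronization of class $C^k$.
\item[\bf E3:] The flow of $v$ is of class $C^k$.
\end{itemize}
In this case every adapted $C^{k-1}$-tetrad and every $C^k$-synchronization belong together to some generating function.

If $g$ and $v$ are smooth, E3 is automatic. Every smooth adapted tetrad and every $C^k$-synchronization then belong to a generating function of class $C^k$ whose charts are the two-way radar charts. Its germ along the diagonal is unique.

\pf 1. Let $\Psi$ exist. Then E1 and E2 follow from Remark (2.2). The event $\varphi_\lambda q$ is the unique solution $p$ of $\Psi(p,q)=(0,0,0,t(q)+\lambda)$. So E3 follows from the implicit function theorem.

2. Let E1 to E3 hold. Identify $TM$ with $M\times\mathbb H$, where $\mathbb H$ denotes the quaternions. Since $v$ has no zeros, the fields $\mathbf iv,\mathbf jv,\mathbf kv,v$ form a frame. Project the first three onto $v^\perp$ and orthonormalize them. The result is an adapted tetrad as regular as $g$ and $v$.

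Now take any adapted tetrad and any synchronization of the stated classes. For $k<\infty$, the Lemmas (4.2) and (4.1) yield $\Psi$. If the fields and the tetrad are smooth, apply Lemma (4.1) to the map $\Xi$ of Proposition (3.2). This covers $k=\infty$, and for every $k$ it produces the two-way charts. Near the diagonal their values are fixed by Definition (2.3), so the germ is unique. \eop

\st{Remark (4.4)} 1. None of the three conditions follows from the other two. A static product metric on $\R P^2\times\R\times\R$ violates only E1.

Next consider $v=\partial_4+f(x^1)\partial_2$ on $\R^4$, where $f$ is of class $C^{k-1}$ but not $C^k$. Together with any metric of class $C^{k-1}$ for which $v$ is a timelike unit field, it violates only E3.

Finally, remove the set $\{x^1=0,\ |x^4|\le1\}$ from $\R^4$ and put
\[
g=|dx|^2-N^2(dx^4)^2,\qquad v=N^{-1}\partial_4 .
\]
Here $N=1$ for $x^1\le0$ and $N=1+\phi(x^4)$ for $x^1>0$, where $\phi\ge0$ is smooth, not identically zero, and supported in $]-1,1[$. This space-time is smooth, parallelizable and stably causal. But $t(x,2)-t(x,-2)$ would equal $4$ for $x^1<0$ and $4+\int\phi$ for $x^1>0$. So not even a continuous synchronization exists.

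2. The tetrads of two generating functions may rotate relative to each other along a worldline. Indeed, with $\Psi=(\vec\Psi,\Psi^4)$ also $(Q(\Psi^4)\vec\Psi,\Psi^4)$ is generating, for any smooth curve $Q$ of rotations. The constancy of $Q$ asserted in Proposition (7.12) of \cite{II} is therefore not necessary.

\subsection{Geometric conditions}

Call $v$ \emph{pseudoconvex} if it has the following two properties. No worldline lies in a compact set. For each compact set, all worldline segments with both ends in it lie in one compact set.

I use Theorem 6.4.2 of \cite{DH}. It states that for smooth $v$ the following are equivalent:
\begin{itemize}
\item[(a)] $v$ is pseudoconvex;
\item[(b)] the map $v:C^\infty(M)\to C^\infty(M)$ is onto;
\item[(c)] there are a manifold $\Sigma$ and a diffeomorphism from $M$ onto an open neighborhood of $\Sigma\times\{0\}$ in $\Sigma\times\R$, convex in the direction of $\R$, which carries $v$ into $\partial_t$.
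\end{itemize}

\st{Corollary (4.5)} Let $g$ and $v$ be smooth. Consider the condition that $M$ is orientable and $v$ is pseudoconvex.

1. It implies that a smooth generating function of two-way charts exists. It holds for every $v$ if $(M,g)$ is orientable and globally hyperbolic.

2. If $v$ is complete, it is also necessary for the existence of any generating function.

3. It holds exactly if $(\Omega^2g,\Omega^{-1}v)$ has a smooth generating function for every smooth $\Omega>0$.

\pf 1. By (c) there is a smooth synchronization. The 3-manifold $\Sigma$ is orientable and hence parallelizable, so E1 holds. In a globally hyperbolic space-time no inextendible causal curve lies in a compact set, and $J^+(C)\cap J^-(C)$ is compact for compact $C$. Hence $v$ is pseudoconvex.

2. Orientability follows from E1. A synchronization is unbounded on each complete worldline, so no worldline lies in a compact set. A segment with ends in a compact set $C$ has proper length at most $c:=\max_Ct-\min_Ct$. It therefore lies in the compact set $\varphi_{[0,c]}(C)$.

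3. The condition does not change when $v$ is rescaled, so it is sufficient by part 1. Conversely, E2 for $\Omega^{-1}v$ says that $v(t)=\Omega$ is solvable. Every smooth function is a difference of two positive ones, so (b) holds. Orientability again follows from E1. \eop

\section{One-Way Radar Charts}

In this section all fields are smooth. The question is whether the bisector is really needed.

\subsection{The deflection of the echo}

\st{Lemma (5.1)} The maps $\psi^\pm$ are $C^1$-charts near the worldline. For $1\le k<\infty$, either of them is of class $C^k$ exactly if $Y=O(r^k)$, locally uniformly along the worldline.

\pf Since $Y$ is orthogonal to $n$, we have $n_\pm=\sqrt{1-|Y|^2}\,n\pm Y$. In the two-way chart $(x,x^4)$ this gives
\[
\psi^\pm=\bigl(\sqrt{1-|Y|^2}\;x\pm|x|\,Y,\ x^4\bigr).
\]
By Proposition (3.2) only the term $|x|Y$ can fail to be smooth. If $Y=O(|x|^k)$, the derivatives of $|x|Y$ of order $j\le k$ are $O(|x|^{k+1-j})$. So $|x|Y$ is of class $C^k$. For $k=1$ this always applies, and $d\psi^\pm=d\psi$ on the worldline.

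Otherwise there is a value of $x^4$ at which $Y=Y_j(x)+O(|x|^{j+1})$, with a homogeneous polynomial $Y_j\ne0$ of degree $j<k$. If $|x|Y$ were of class $C^{j+1}$, Taylor's formula would make $|x|Y_j(x)$ a homogeneous polynomial of degree $j+1$. This is impossible, because its parity is $(-1)^j$. \eop

The curvature conventions are
\[
R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]},\qquad R(A,B,C,C')=g(R(A,B)C,C').
\]
The tidal operator is $\mathcal EA:=R(A,v)v$. The acceleration $a=\nabla_vv$ and the angular velocity $\omega$ of the frame are related to the tetrad by $\nabla_ve_i=g(a,e_i)v+\omega\times e_i$. A dot denotes the Fermi--Walker derivative. The tetrad identifies $\R^3$ with $v^\perp$, and $\Pi_n$ is the projection orthogonal to $v$ and $n$.

\st{Lemma (5.2)} The following expansions hold, with coefficients taken at $\gamma(T)$. In general,
\begin{equation}\label{Y1}
Y=-r\,\omega\times n+O(r^2).
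\end{equation}
If $\omega=0$ along the worldline, then
\begin{equation}\label{Y2}
Y=\tfrac13r^2\,\Pi_n\bigl(\dot a+R(v,n)n\bigr)+O(r^3).
\end{equation}
If $\omega=0$, $a=0$ and $R(v,e_i,e_j,e_l)=0$ along the worldline, then
\begin{equation}\label{Y3}
Y=\tfrac1{12}r^3\,\Pi_n\bigl((\nabla_nR)(v,n)n+\dot{\mathcal E}n\bigr)+O(r^4).
\end{equation}

\pf 1. For fixed $p$, the field $\xi=\xi(\cdot,p)$ satisfies $\nabla_\xi\xi=-\xi$. Differentiating this relation shows that $\mathcal H:=-\nabla\xi$ obeys
\[
\nabla_\xi\mathcal H=\mathcal H^2-\mathcal H+R(\cdot,\xi)\xi,\qquad \mathcal H(p)=\mathrm{id}.
\]
Solving by powers along the geodesics from $p$ gives the standard expansion of the Hessian of the world function. Applied to $v$ it reads
\begin{equation}\label{ode}
\nabla_v\xi=-v+\tfrac13R(v,\xi)\xi+\tfrac1{12}(\nabla_\xi R)(v,\xi)\xi+O(|\xi|^4).
\end{equation}
Use the variables $(\lambda,y,q)$ of the proof of Proposition (3.2). The left-hand side has the time component $\partial_\lambda\xi^4+a\cdot\vec\xi$ and the spatial part $\partial_\lambda\vec\xi+\xi^4a+\omega\times\vec\xi$.

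2. Let $|\lambda|\le2r$. In the formulae below all coefficients are taken at $q$. By Equation (\ref{smoothx}) we have $y=rn+O(r^2)$. Also $q$ differs from $\gamma(T)$ by $O(r^2)$, which does not affect the leading terms. Equations (\ref{ode}) and (\ref{firstvar}) give successively
\[
\vec\xi=y+O(r^2),\qquad \xi^4=-\lambda(1+a\cdot y)+O(r^3),
\]
\[
f=|y|^2-\lambda^2(1+a\cdot y)+O(r^4).
\]
Hence $\lambda_\pm=\pm r+O(r^2)$ and $\lambda_+^2-\lambda_-^2=O(r^4)$. For integrals from $\lambda_-$ to $\lambda_+$ this means
\[
\int d\lambda=2r+O(r^2),\qquad \int\lambda\,d\lambda=O(r^4),\qquad \int\lambda^2d\lambda=\tfrac23r^3+O(r^4).
\]
Put $\Delta:=\int\partial_\lambda\vec\xi\,d\lambda$. We have $\vec\xi(\lambda_\pm)=s_\pm n_\pm$ with $s_\pm=r+O(r^2)$, and $\Pi_nn_\pm=\pm Y$. Therefore
\[
\Pi_n\Delta=(s_++s_-)\,Y=(2r+O(r^2))\,Y .
\]

3. In general $\partial_\lambda\vec\xi=\lambda a-\omega\times y+O(r^2)$. So $\Delta=-2r\,\omega\times y+O(r^3)$, which is Equation (\ref{Y1}).

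Let $\omega=0$, and let $\perp$ denote the spatial part. Then
\[
\partial_\lambda\vec\xi=\lambda(1+a\cdot y)\,a+\lambda^2\dot a+\tfrac13\bigl(R(v,y)y\bigr)^\perp+\tfrac13\lambda\,\mathcal Ey+O(r^3).
\]
So $\Delta=\frac23r^3\bigl(\dot a+R(v,n)n\bigr)^\perp+O(r^4)$, which is Equation (\ref{Y2}).

4. In the last case the tetrad is parallel along the worldline, and $\xi=y-\lambda v+O(r^3)$. The term $(R(v,y)y)^\perp$ vanishes for all $\lambda$. Hence
\[
\partial_\lambda\vec\xi=\tfrac13\lambda^2\dot{\mathcal E}y+\tfrac1{12}\bigl((\nabla_yR)(v,y)y\bigr)^\perp-\tfrac1{12}\lambda^2\dot{\mathcal E}y+\lambda\,c_0+O(r^4),
\]
where $c_0=O(r)$ does not depend on $\lambda$. Integration gives
\[
\Delta=\tfrac16r^4\bigl((\nabla_nR)(v,n)n+\dot{\mathcal E}n\bigr)^\perp+O(r^5),
\]
which is Equation (\ref{Y3}). \eop

\subsection{Single observers}

\st{Proposition (5.3)} 1. A one-way chart is of class $C^2$ exactly if $\omega=0$.

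2. It is of class $C^3$ exactly if, along the worldline, $\omega=0$, the magnetic part of the Weyl tensor with respect to $v$ vanishes, and
\[
g(\dot a,A)=-\tfrac12\,\mathrm{Ric}(v,A)\qquad\text{for all }A\perp v .
\]

3. The one-way charts of all freely falling, non-rotating observers are of class $C^3$ exactly if $(M,g)$ has constant curvature. They are then smooth.

\pf 1. This follows from Lemma (5.1) and Equation (\ref{Y1}).

2. Let $\omega=0$. For $A,B,C\in v^\perp$ put
\[
S(A,B,C):=R(v,A,B,C)+g(A,B)\,g(\dot a,C)-g(A,C)\,g(\dot a,B).
\]
By Lemma (5.1) and Equation (\ref{Y2}) the chart is of class $C^3$ exactly if $S(A,A,C)=0$ for all $A,C$. As $S$ is skew in $B,C$, it is then totally skew. Its cyclic sum vanishes by the first Bianchi identity. So the condition is $S=0$. The trace of $S$ over $A,B$ is $\mathrm{Ric}(v,C)+2g(\dot a,C)$, and its trace-free part is the magnetic Weyl tensor up to a spatial dual.

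3. By part 2 the condition says that $R(u,n,n,m)=0$ for all orthonormal $u,n,m$ with $u$ timelike. The rest is the Lorentzian form of a classical criterion of Cartan. For a spacelike unit vector $n$, every timelike vector of $n^\perp$ is an eigenvector of $R(\cdot,n)n$. So this operator is a multiple $\kappa(n)$ of the identity on $n^\perp$. For orthogonal $n,n'$ both $\kappa(n)$ and $\kappa(n')$ are the curvature of their plane. Any two spacelike vectors have a common spacelike normal, so $\kappa$ is independent of $n$. The sectional curvature is thus constant on an open set of planes, hence on all nondegenerate planes. By Schur's lemma it is constant on $M$.

Conversely, a space-time of constant curvature is locally rotationally symmetric about each timelike geodesic. In a parallel frame the rotations about $n_-$ fix the outgoing ray. They therefore fix $p$ and $n_+$. Since $n_+$ is close to $n_-$, it follows that $Y=0$ and $\psi^\pm=\psi$. \eop

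\st{Remark (5.4)} Already in Minkowski space-time, an observer with $\dot a\neq0$ has no one-way chart of class $C^3$, whatever frame is used. The defect cannot be removed by letting the one-way charts define their own differential structure. For, an event on one worldline also lies in the chart of a neighboring particle, and that chart is smooth away from its own worldline.

\subsection{Dust}

\st{Proposition (5.5)} Let $g$ solve Einstein's equation with cosmological constant $\Lambda_0$ for a dust with velocity $v$ and nowhere vanishing density $\eta$. The particles can be given frames for which all their one-way charts are of class $C^4$ exactly if the space-time is locally FLRW with comoving velocity $v$. For such frames the one-way and two-way charts coincide. The statement is false with $C^3$ in place of $C^4$.

\pf 1. An FLRW space-time is rotationally symmetric about each comoving worldline. So $Y=0$ in parallel frames, as in the preceding proof.

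For the last assertion take an anisotropic dust solution of Bianchi type I in diagonal form \cite{Exact}. Its coordinate frame, normalized, is parallel along the geodesic worldlines. The three coordinate reflections force $R(v,e_i,e_j,e_l)=0$. By Proposition (5.3) its one-way charts are of class $C^3$.

2. Now assume that all one-way charts are of class $C^4$. Dust moves geodesically. So the proof of Proposition (5.3) gives $\omega=0$ and $R_{4ijl}=0$ throughout $M$. Let $E$ be the trace-free part of $\mathcal E$. With Einstein's constant $\kappa_0$ put
\[
h:=\tfrac12\kappa_0\eta\ne0,\qquad \alpha_0:=\tfrac13(h-\Lambda_0),\qquad \beta_0:=\tfrac13(2h+\Lambda_0),
\]
so that $\alpha_0+\beta_0=h$. In any adapted tetrad Einstein's equation gives $\mathcal E=E+\alpha_0\,\mathrm{id}$ and
\[
R_{illj}=E_{ij},\qquad R_{ijji}=\beta_0-E_{ll}\qquad(i,j,l\text{ distinct, no summation}).
\]
Put $K_{ij}:=g(\nabla_{e_i}v,e_j)$. Differentiating the identity $R_{4jlm}=0$ gives
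\[
\nabla_iR_{4jlm}=-\sum_sK_{is}R_{sjlm}+K_{il}\mathcal E_{jm}-K_{im}\mathcal E_{jl}.
\]
In particular,
\begin{align}
\nabla_1R_{4112}&=K_{11}E_{12}-K_{13}E_{23}+K_{12}(E_{33}-E_{11}-h),\label{dR}\\
\nabla_1R_{4332}&=-K_{11}E_{12}+K_{13}E_{23}+K_{12}(E_{11}-E_{33}-h),\nonumber\\
\nabla_3R_{4132}&=2K_{33}E_{12}-2K_{32}E_{13}.\nonumber
\end{align}
The second Bianchi identity yields
\[
\dot E_{12}=\nabla_4R_{1332}=\nabla_1R_{4332}-\nabla_3R_{4132}.
\]
On the other hand, Lemma (5.1) and Equation (\ref{Y3}) with $n=e_1$ yield
\begin{equation}\label{four}
\dot E_{12}=-\nabla_1R_{4112}.
\end{equation}
Comparing the two expressions, we obtain for \emph{every} orthonormal triad in $v^\perp$
\begin{equation}\label{alg}
hK_{12}+K_{33}E_{12}-K_{32}E_{13}=0 .
\end{equation}

3. Let $f_1,f_2,f_3$ be an orthonormal eigenbasis of $E$ with eigenvalues $E_i$. Apply Equation (\ref{alg}) to its permutations. This shows that $K$ is diagonal in this basis, with entries $K_i$. Then apply it to the triads
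\[
\bigl((f_i+f_j)/\sqrt2,\ (f_j-f_i)/\sqrt2,\ f_l\bigr).
\]
The result is
\begin{equation}\label{eig}
h(K_i-K_j)+K_l(E_i-E_j)=0\qquad(i,j,l\text{ distinct}).
\end{equation}
We also have the Riccati equation and the equation of continuity,
\begin{equation}\label{ric}
\dot K=-K^2-\mathcal E,\qquad \dot h=-h\,\mathrm{tr}K .
\end{equation}

Suppose that the $E_i$ are distinct at some point, and hence on an open set. Put $d_l:=E_i-E_j\neq0$ for cyclic $(i,j,l)$. Equation (\ref{eig}) implies
\[
\sum d_l=\sum K_ld_l=\sum K_l^2d_l=0 .
\]
By Vandermonde's determinant two of the $K_l$ agree, say $K_1=K_2$. Then $K_3d_3=0$, so $K_3=0$. Next $0=\sum K_ld_l=-K_1d_3$, so $K_1=0$. Thus $K=0$ on an open set. Equation (\ref{ric}) gives $\mathcal E=0$ there, a contradiction.

4. Suppose that $E\neq0$ on an open set. By step 3 there is locally a smooth eigenframe with $E_1=E_2$ and $D:=E_3-E_1\ne0$. Equation (\ref{eig}) gives $K_1=K_2=:b$ and, with $c:=K_3$,
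\begin{equation}\label{con}
h(c-b)+bD=0 .
\end{equation}
Evaluate Equations (\ref{four}) and (\ref{dR}) in the triad of step 3 with $(i,j,l)=(1,3,2)$. This gives $\dot D=-bD+h(c-b)$. Together with Equations (\ref{con}) and (\ref{ric}) we have
\begin{equation}\label{evo}
\begin{aligned}
\dot D&=-2bD, &\qquad \dot b&=-b^2+\tfrac13D-\alpha_0,\\
\dot h&=-(2b+c)h, &\qquad \dot c-\dot b&=-(c^2-b^2)-D .
\end{aligned}
\end{equation}
If $b$ vanished on an open set, so would $c$, and then $D$. We may therefore pass to an open set on which $b\ne0$. There $c\ne b$ by Equation (\ref{con}).

Differentiate Equation (\ref{con}), replace $h(c-b)$ by $-bD$, and divide by $D$. The result is $\dot b=h-b^2-2bc$. Comparison with Equations (\ref{evo}) and (\ref{con}) then gives
\[
b\,\dot c=c\,(h-2b^2-bc),\qquad D+\Lambda_0=4h-6bc .
\]
Differentiate the last relation and use $\dot D=2h(c-b)$. This yields
\[
h(b+3c)=3bc(b+c).
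\]
With $z:=c/b\ne1$ and $w:=h/b^2\ne0$ the equations become
\[
\dot z=bz(z-1),\qquad \dot w=bw(3z-2w),\qquad w(1+3z)=3z(1+z).
\]
The third equation shows that $z\ne0$ and that $(3z-2w)(1+3z)=3z(z-1)$. Its derivative is therefore
\[
6wz(z-1)=3(1+2z)\,z(z-1).
\]
Hence $2w=1+2z$. Inserting this into the third equation gives $(1+2z)(1+3z)=6z(1+z)$, that is $z=1$. This is a contradiction.

5. Thus $E=0$ on $M$. By step 3, $K$ is then a multiple of the identity. A perfect fluid without acceleration, shear and vorticity is locally FLRW \cite{Ellis}. \eop

\st{Remark (5.6)} The proposition does not extend to fluids with pressure. In a static star the time reflections exchange signal and echo, so $Y=0$ for all particles in their static frames. I have not classified the general fluids with smooth one-way charts.

\section{Alternative Axiomatics}

In \cite{I} the theory $\Phi_R$ is proved equivalent to a theory $\Phi_R^*$ in which $g$ and $v$ are defined by $\Psi$. The preceding results allow one to require that $\Psi$ itself be measured.

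\st{Notation (6.1)} Consider $\Phi_R^*$ with all terms of class $C^\infty$, and with additional conditions which refer only to $M$, $g$, $v$, the density $\eta$ and the temperature $\vartheta$. Let $\Phi_R^{\rm rad}$ be this theory together with the following axiom.

\medskip\noindent
{\bf R:} Each chart $\Psi(\cdot,q)$ is the two-way radar chart of the particle through $q$, taken with the metric, the tetrad and the synchronization of $\Psi$.

\st{Proposition (6.2)} The smooth theories $\Phi_R$, $\Phi_R^*$ and $\Phi_R^{\rm rad}$ describe the same systems $(M,g,v,\eta,\vartheta)$. These are exactly the smooth solutions of the field equations and the additional conditions for which $M$ is parallelizable and $v(t)=1$ has a smooth solution.

Moreover, each smooth generating function agrees to first order along the diagonal with one which satisfies R. The germ of the latter is unique.

\pf The equivalence of $\Phi_R$ and $\Phi_R^*$ is Proposition (6.2) of \cite{I}. The geometric axioms of $\Phi_R^*$ amount to G1 to G3, with the worldlines as particles (see \cite{II}, Proposition (7.1), and \cite{III}, Section 11.4). Its remaining axioms do not contain $\Psi$. So the first assertion follows from Proposition (4.3).

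On the diagonal we have $\Psi(q,q)=(0,0,0,t(q))$ and $d_p\Psi^\alpha=\Theta^\alpha$. Hence the values and first derivatives of $\Psi$ there carry the same information as its synchronization and its tetrad. By Proposition (4.3) these belong to exactly one germ of a generating function which satisfies R. \eop

Under axiom R the only freedom left in the germ of $\Psi$ is the zero of each clock and the orientation of each directional instrument. The same axiom for one-way charts would, by Proposition (5.5), exclude every dust which is not locally FLRW.

\end{document}
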